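\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\hat}{\widehat}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}}
\newcommand{\tqed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Testing equality of monotone functions:\\ sharp conditions for asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two $L_1$-statistics of Durot, Groeneboom and Lopuha\"a for testing whether $J$ monotone functions are equal. Under the null hypothesis we prove asymptotic normality for every bounded decreasing function whose derivative is nonzero almost everywhere. In regression, errors with a finite variance suffice. Centering at an explicit constant, which for both statistics is free of the sample size, requires more, and we determine the critical exponents. The H\"older exponent of the derivative is lowered from $\theta>3/4$ to $\theta>1/4$, and the order of the error moment from $q>6$ to $q\geq5/2$. Counterexamples show that neither range can be enlarged.
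\end{abstract}

\section{Introduction}
\label{sec:intro}

Deciding whether several independent samples have a common distribution is one of the oldest problems of nonparametric statistics; see~\cite{smirnov,kiefer} for tests that compare empirical distribution functions. Tests that compare densities, hazard rates or regression curves usually involve a bandwidth. If the functions are known to be monotone, one can do without a bandwidth by using Grenander-type estimators, that is, slopes of least concave majorants.

The study of global errors of these estimators began with Groeneboom~\cite{g85}. Central limit theorems for the $L_1$-error were proved in~\cite{ghl} for densities and in~\cite{durot02} for regression, and were extended to $L_p$-errors in~\cite{kl} and~\cite{durot07}. Durot~\cite{durot07} works in a general model. She needs a derivative that is H\"older of order greater than $3/4$ and a Gaussian embedding that corresponds to more than twelve moments, and she remarks that both conditions can probably be weakened. Later work includes limit theorems for smoothed monotone estimators~\cite{lm} and pointwise Berry--Esseen bounds under sub-exponential errors~\cite{hk}.

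The $J$-sample problem was treated by Durot, Groeneboom and Lopuha\"a~\cite{dgl}. To test the hypothesis $f_1=\cdots=f_J$ for decreasing functions on $[0,1]$, they use
\[
S_{n1}=\sum_{1\le i<j\le J}\int_0^1|\hat f_{ni}-\hat f_{nj}|
\qquad\text{and}\qquad
S_{n2}=\sum_{j=1}^J\int_0^1|\hat f_{nj}-\hat f_{n0}|,
\]
where $\hat f_{nj}$ is the estimator from the $j$th sample and $\hat f_{n0}$ is a pooled estimator. They prove that $n^{1/6}(n^{1/3}S_{nk}-m_k)$ is asymptotically normal under the null hypothesis. Their conditions include a H\"older exponent $\theta>3/4$ and, in regression, a moment of order $q>6$. Their centering $m_2$ may depend on $n$. To our knowledge, these remain the most general results for the two statistics.

We treat fluctuations and centering separately. The fluctuations are Gaussian without any continuity assumption on the common function or its derivative, and in regression they only require a finite variance. The centering can be taken to be an explicit constant, also for $S_{n2}$, when $\theta>1/4$ and $q\geq5/2$. This fails in general for $\theta=1/4$ and for every $q<5/2$.

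Section~\ref{sec:main} contains the general results and an outline of the argument. Section~\ref{sec:models} deals with regression, density estimation and random censorship. The proofs are in the appendix.

\section{Main results}
\label{sec:main}

Let $J\geq2$ and let the sample sizes be $n_j=c_jn$, with fixed $c_j>0$ and $\sum_jc_j=1$. We work under the null hypothesis. The common function is $f_0$, and $F_{nj}$ is a cadlag estimator of $F_0(t)=\int_0^tf_0$ based on the $j$th sample.

For a function $G$ on an interval, let $\hat G$ be its least concave majorant and $\hat G'$ the left derivative of $\hat G$. For a vector $G=(G_1,\ldots,G_J)$ we always put $G_0=\sum_jc_jG_j$. Thus $\hat f_{nj}=\hat F_{nj}'$ for $j=0,\ldots,J$. Fix $k\in\{1,2\}$. Let $\cP$ consist of the pairs $\{i,j\}$ with $1\le i<j\le J$ if $k=1$, and of the pairs $\{0,j\}$ with $1\le j\le J$ if $k=2$. Then $S_n:=S_{nk}=S(F_n)$, where
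\[
S(G)=\sum_{\{i,j\}\in\cP}\int_0^1|\hat G_i'-\hat G_j'|.
\]
We use the following assumptions.
\begin{enumerate}
\item[(B1)] The function $f_0:[0,1]\to\R$ is nonincreasing, and $f_0'(t)<0$ for almost every $t$.
\item[(B2)] There are absolutely continuous functions $L_j\geq0$ with $L_j'$ bounded away from zero and infinity, independent standard Brownian motions $W_{n1},\ldots,W_{nJ}$, and random variables $\xi_{nj}=O_p(1)$, such that
\[
\sup_{t\in[0,1]}\Big|F_{nj}(t)-F_0(t)-n_j^{-1/2}\big\{W_{nj}(L_j(t))-\xi_{nj}L_j(t)\big\}\Big|=o_p(n^{-5/6}).
\]
\end{enumerate}
The variables $\xi_{nj}$ allow for embeddings into a Brownian bridge. We write $v_j=L_j'/c_j$ and $v=(v_1,\ldots,v_J)$. The next assumption is needed only for the explicit centering.
\begin{enumerate}
\item[(B3)] The function $f_0$ is absolutely continuous, and $p=(-f_0',v_1,\ldots,v_J)$ takes its values in a compact subset of $(0,\infty)^{J+1}$. For some $\theta\in(1/4,1]$,
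\[
\int_0^1\omega(t,h)^2\,\md t=O(h^{2\theta})\qquad\text{as }h\downarrow0,
\]
where $\omega(t,h)$ is the oscillation of $p$ on $(t-h,t+h)\cap[0,1]$.
\end{enumerate}
The last condition holds if $f_0'$ and the $L_j'$ are H\"older of order $\theta>1/4$. It also holds if they have bounded variation, so $f_0$ may have corners.

To define the limiting constants, call the level sets of $\hat G_i'$ the \emph{blocks} of $G_i$. With $\sign0=0$, let
\[
s_i(t)=\sum_{j:\{i,j\}\in\cP}\sign\big(\hat G_i'(t)-\hat G_j'(t)\big),\qquad i=0,\ldots,J,
\]
and let $\bar s_i(t)$ be the average of $s_i$ over the block of $G_i$ that contains $t$. Put
\[
\gamma_j(t;G)=\bar s_j(t)+c_j\bar s_0(t),\qquad j=1,\ldots,J.
\]
These functions are bounded by $2J$. For $v\in(0,\infty)^J$ and independent two-sided standard Brownian motions $W_j$, let $X_j(u)=\sqrt{v_j}\,W_j(u)-u^2/2$. We shall see that the blocks of $X_0,\ldots,X_J$ containing $0$ are almost surely nondegenerate. Define
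\[
\kappa(v)=\sum_{\{i,j\}\in\cP}\E|\hat X_i'(0)-\hat X_j'(0)|,
\qquad
\rho(v)=\sum_{j=1}^Jv_j\,\E\Big[\E\big\{\gamma_j(0;X)\mid X(u),u\le0\big\}^2\Big].
\]
Brownian scaling gives $\kappa(\lambda v)=\lambda^{1/3}\kappa(v)$ and $\rho(\lambda v)=\lambda\rho(v)$. Finally, let
\[
F_{nj}^W=F_0+n_j^{-1/2}W_{nj}\circ L_j,\qquad \mu_n=\E S(F_n^W).
\]

\begin{theorem}
\label{th:clt}
Assume (B1) and (B2). Then $n^{1/2}(S_n-\mu_n)$ converges in distribution to $N(0,\sigma^2)$, where
\[
\sigma^2=\int_0^1\rho(v(t))\,\md t\in(0,\infty).
\]
\end{theorem}

Here $f_0$ may have jumps and a singular part, and $f_0'$ need not be bounded away from zero or infinity. Some condition like (B1) is necessary. Indeed, if $f_0$ is constant, then $n^{1/2}S(F_n^W)$ is nonnegative and its law does not depend on $n$.

\begin{theorem}
\label{th:mean}
Assume (B3) and let
\[
m=\int_0^1|f_0'(t)|^{1/3}\kappa(v(t))\,\md t.
\]
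Then $n^{1/3}\mu_n=m+O(n^{\varepsilon-2\theta/3}+n^{\varepsilon-1/3})$ for every $\varepsilon>0$. Hence, under (B2) and (B3),
\begin{equation}
\label{eq:main}
n^{1/6}(n^{1/3}S_n-m)\to N(0,\sigma^2)\quad\text{in distribution.}
\end{equation}
\end{theorem}

Theorems~1 and~2 of~\cite{dgl} assume that $f_0'$ is bounded away from zero, that $f_0'$ and the \emph{second} derivatives $L_j''$ are H\"older of order greater than $3/4$, and that the embedding error is $O_p(n^{-1+1/q})$ with $q>6$. They also assume a maximal inequality at the endpoints. Their conditions imply (B1)--(B3). Our constants are written in a different form, and $m$ is free of $n$ whether or not the $L_j$ are proportional. The next theorem shows that the exponent in (B3) is optimal.

\begin{theorem}
\label{th:sharp}
Let $L_j(t)=t$ for all $j$. There is a function $f_0$ such that $-3/2\le f_0'\le-1/2$, $f_0'$ is H\"older of order $1/4$, and
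\[
\limsup_{n\to\infty}n^{1/6}(n^{1/3}\mu_n-m)>0.
\]
For this $f_0$, (\ref{eq:main}) fails in every model that satisfies (B2) with these $L_j$.
\end{theorem}

We now describe the line of reasoning. The proofs in~\cite{ghl,durot07,dgl} pass to the inverse processes, compare locations of maxima, and finish with big and small blocks. We work with $S$ itself and use the fact that its gradient is bounded and piecewise constant.

Step functions are taken left-continuous, with finitely many steps. For a step function $y$ with primitive $G$ we write $\hat y=\hat G'$, and for vectors we write $S(y)=S(G)$ and $\gamma_j(t;y)=\gamma_j(t;G)$. On each block, $\hat y$ equals the average of $y$. The number of blocks is $N(y)$. Their endpoints, including those of the domain, are called \emph{vertices}.

\begin{lemma}
\label{lem:det}
\begin{enumerate}
\item[(i)] If $G$ is bounded and $A$ is absolutely continuous, then $\|\hat{(G+A)}{}'-\hat G'\|_1\le\|A'\|_1$.
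\item[(ii)] If $G$ is a primitive of a step function $y$ and $G_*$ is bounded, then
\[
\|\hat G_*'-\hat y\|_1\le4N(y)\sup|G_*-G|.
\]
\item[(iii)] For vectors of step functions $y$ and $h$,
\[
S(y+h)-S(y)=\int_0^1\sum_{j=1}^J\int_0^1\gamma_j(t;y+\lambda h)h_j(t)\,\md t\,\md\lambda.
\]
\end{enumerate}
\end{lemma}

Part (i) is a standard contraction property of isotonic regression; see~\cite{yb}. Part (ii) explains the rate in (B2), because $N$ is of order at most $n^{1/3}$. The next lemma gives this bound. Its proof starts from Stein's identity, as in Meyer and Woodroofe~\cite{mw}. For finer results on $N$ in the smooth case, see~\cite{g11}.

\begin{lemma}
\label{lem:count}
Let $1\le\nu\le M$ and divide $[0,1]$ into $M\geq2$ equal cells. Let $y=d+g+\eta$, with each term constant on the cells. Suppose that $d$ is deterministic and nonincreasing with oscillation at most $K$, and that the values of $g$ are independent centered normal variables with variances between $M/(K\nu)$ and $KM/\nu$. Suppose also that $\eta$ is independent of $g$ and that
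\[
\E\sup_{|s-t|\le h}\Big(\int_t^s\eta\Big)^2\le Kh/\nu\qquad\text{for all }t,h.
\]
Then $\E N(y)\le C_K(\nu^{1/3}+\log M)$.
\end{lemma}

The central limit theorem is proved in the following discrete model.
\begin{enumerate}
\item[(C)] For each $j$, divide $(0,1]$ into $M_j$ equal cells, where $M_j\in\{n,n_j\}$. Let $y_j=d_j+e_j$. On each cell $\alpha$ of sample $j$, $d_j$ is a constant between the values of $f_0$ at the ends of $\alpha$, and $e_j=\epsilon_\alpha$. The $\epsilon_\alpha$ of all samples are independent and centered, their squares are uniformly integrable, and $\var\epsilon_\alpha=n^{-1}M_j^2\int_\alpha v_j$.
\end{enumerate}

\begin{lemma}
\label{lem:clt}
Assume (B1) and (C), with the $v_j$ bounded away from zero and infinity. Then $\sigma^2>0$ and $n^{1/2}(S(y)-\E S(y))\to N(0,\sigma^2)$ in distribution. If $h_n$ are uniformly bounded deterministic vectors of step functions, then $S(y+n^{-1/2}h_n)-S(y)=o_p(n^{-1/2})$.
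\end{lemma}

Its proof uses martingale differences obtained by resampling, as was done for stabilizing functionals in~\cite{kesten,py}. Since the gradient is bounded, local convergence without a rate is enough.

For Theorem~\ref{th:mean} we show that the local mean is a twice differentiable function of the local profile of $p$. Its first-order term is symmetric under time reversal and nearly cancels on integration over $t$. The remaining error is of order $n^{-2\theta/3}$, which is $o(n^{-1/6})$ exactly when $\theta>1/4$.

\section{Application to specific models}
\label{sec:models}

\subsection{Monotone regression function}

We observe $Y_{ij}=f_0(i/n_j)+\epsilon_{ij}$ for $i=1,\ldots,n_j$. The errors are independent and centered, and within sample $j$ they have a fixed law with variance $\tau_j^2\in(0,\infty)$. Let $F_{nj}$ be the linear interpolation of the points $(r/n_j,n_j^{-1}\sum_{i\le r}Y_{ij})$, so that $\hat f_{nj}$ is the isotonic least squares estimator. (In~\cite{dgl} the step function through these points is used. Theorems~\ref{th:clt} and~\ref{th:mean} apply to that version whenever (B2) holds.) The quantities $\mu_n$, $m$ and $\sigma^2$ are defined with $L_j(t)=\tau_j^2t$. The next theorem does not assume (B2).

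\begin{theorem}
\label{th:reg}
\begin{enumerate}
\item[(i)] Under (B1), $n^{1/2}(S_n-\E S_n)\to N(0,\sigma^2)$ in distribution.
\item[(ii)] Suppose that
\begin{equation}
\label{eq:tail}
x^{5/2}\prob(|\epsilon_{1j}|>x)\to0\quad\text{as }x\to\infty,\qquad j=1,\ldots,J.
\end{equation}
Then $\E S_n-\mu_n=o(n^{-1/2})$ for every nonincreasing $f_0:[0,1]\to\R$. In particular, (\ref{eq:main}) holds under (B3).
\item[(iii)] Let $f_0(t)=-t$. There is a symmetric error law, common to all samples, with $\prob(|\epsilon|>x)=O(x^{-5/2})$, for which $\liminf n^{1/6}(n^{1/3}\E S_n-m)<0$. For this law, (\ref{eq:main}) fails.
\end{enumerate}
\end{theorem}

Thus, under (B3), a finite moment of order $q$ guarantees (\ref{eq:main}) if and only if $q\geq5/2$. Part (ii) is proved by Lindeberg's replacement method (see~\cite{chatterjee} for a general form), after spreading each error over dyadic intervals.

\subsection{Monotone density}

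Let $F_{nj}$ be the empirical distribution function of a sample from a bounded nonincreasing density $f_0$ on $[0,1]$ with $f_0(1)>0$. The empirical process can be approximated by a Brownian bridge with error $O_p(n^{-1/2}\log n)$~\cite{kmt}, so (B2) holds with $L_j=F_0$. Hence Theorem~\ref{th:clt} applies whenever $f_0'<0$ almost everywhere. The variance is $\sigma^2=\rho(1/c_1,\ldots,1/c_J)$, which does not depend on $f_0$. If $f_0'$ is bounded away from zero and H\"older of order greater than $1/4$, then (\ref{eq:main}) holds.

\subsection{Random censorship with monotone hazard}

Let $f_0$ be a positive hazard rate on $[0,1]$, differentiable with $f_0'$ negative and bounded away from zero and infinity. Let the censoring distribution $H_j$ have a bounded continuous derivative on $(0,1)$, with $H_j(1-)<1$. By~\cite[Theorem~3]{durot07}, the Nelson--Aalen estimators satisfy (B2) with $L_j'=f_0e^{F_0}/(1-H_j)$, which is Lipschitz. So Theorem~\ref{th:clt} applies. If $f_0'$ is H\"older of order greater than $1/4$, then (\ref{eq:main}) holds, even when the samples have different censoring distributions.

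\section{Appendix}

Throughout, $\delta=n^{-1/3}$, and $c,C$ are positive constants that may change from line to line. We write $Z\prec a_n$ if $(\E|Z|^r)^{1/r}=O(n^\varepsilon a_n)$ for all $r\geq1$ and $\varepsilon>0$, uniformly in any auxiliary parameters. Such bounds can be multiplied. They are preserved by maxima of polynomially many terms and by sums of a power of $\log n$ many terms. H\"older's inequality shows that
\begin{equation}
\label{eq:holder}
0\le N\le n^C\text{ and }Z\prec a_n\quad\text{imply}\quad\E[N|Z|]\prec a_n(1+\E N).
\end{equation}

\subsection{Proof of the lemmas in Section~\ref{sec:main}}

\pf{Proof of Lemma~\ref{lem:det}}
(i) At each point where $\hat G$ is differentiable,
\[
\hat G'(t)=\inf_{u<t}\sup_{s\geq t}\frac{G(s)-G(u)}{s-u}.
\]
So adding a nondecreasing $A$ does not decrease the slope, almost everywhere. The integral of the slope is $\hat G(1-)-\hat G(0+)$. These two limits are the upper limits of $G$ at the endpoints, the endpoints included, so the integral increases by $A(1)-A(0)$. This proves (i) for nondecreasing $A$, and likewise for nonincreasing $A$. In general, write $A$ as a sum of two monotone functions whose variations add up to $\|A'\|_1$.

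(ii) Clearly $\sup|\hat G_*-\hat G|\le\sup|G_*-G|$. On each block of $y$ the function $\hat G_*-\hat G$ is concave, so its variation there is at most $4\sup|G_*-G|$.

(iii) The step functions on a fixed partition that have prescribed blocks form a convex set, being described by linear inequalities. Hence $[0,1]$ splits into finitely many intervals of values of $\lambda$ on which the blocks of all $y_i+\lambda h_i$ stay fixed. On these intervals the slopes are affine in $\lambda$, and after a further finite subdivision the signs of their differences stay fixed too. The derivative of the $i$th slope is then the block average of $h_i$. So the derivative of $S$ is $\sum_{i=0}^J\int\bar s_ih_i=\sum_{j=1}^J\int\gamma_jh_j$.
\tqed

\pf{Proof of Lemma~\ref{lem:count}}
We begin with a pointwise bound that will be used again. Let $G=\int d+\mathcal M$ be continuous on an interval, with $d$ nonincreasing and
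$\E\sup_{|s-t|\le h}(\mathcal M(s)-\mathcal M(t))^2\le Ch/\nu$ for all $t,h$. If $[t-h,t+h]$ lies in the interval, then
\begin{equation}
\label{eq:point}
d(t+h)-Z\le\hat G'(t)\le d(t-h)+Z,\qquad \E Z^2\le C/(\nu h).
\end{equation}
Indeed, $\hat G'(t)$ is at most the largest slope of a chord of $G$ from $t-h$ to some $s\geq t$. The contribution of $\mathcal M$ to that slope is bounded by applying the maximal inequality on each range $2^rh\le s-t+h<2^{r+1}h$, $r\geq0$. The lower bound is symmetric.

Almost everywhere, the derivative of the $r$th value of $\hat y$ with respect to the $r$th value of $g$ is one over the number of cells in the corresponding block. These derivatives sum to $N(y)$. Gaussian integration by parts therefore gives
\[
\E N(y)\le K\nu\,\E\int_0^1g\hat y.
\]
Partition $[0,1]$ into $O(\nu^{1/3})$ intervals of length comparable to $\nu^{-1/3}$ and, near each end, $O(\log M)$ shorter intervals with geometrically decreasing lengths. We can arrange that the concentric double $2B$ of each interval $B$ lies in $[0,1]$, except for the two outermost intervals. These we take of length at most $1/(2M)$, so that $\hat y$ is constant on them.

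Let $d_B$ be a value of $d$ on $B$. Since $\hat y$ is monotone, integration by parts gives
\[
\Big|\int_Bg(\hat y-d_B)\Big|\le C\sup_B|\hat y-d_B|\,\sup_{s,t\in B}\Big|\int_s^tg\Big|.
\]
Apply (\ref{eq:point}) at the endpoints of $B$, or only at the inner endpoint if $B$ is outermost. The Cauchy--Schwarz inequality yields
\[
\E\int_Bg\hat y\le C(|B|/\nu)^{1/2}\osc_{2B}d+C/\nu,
\]
with $K$ in place of $\osc_{2B}d$ for the outermost intervals. The first terms sum to $O(\nu^{-2/3})$, by bounded overlap for the intervals of full length and by a geometric series for the others. The second terms sum to $O(\nu^{-2/3}+\nu^{-1}\log M)$.
\tqed

\pf{Proof of Lemma~\ref{lem:clt}}

\step{Step 1: two properties of $X$}
Almost surely:
\begin{enumerate}
\item[(P1)] for each $i$, the function $X_i(u)-\hat X_i'(0)u$ has exactly two maximizers, one negative and one positive;
\item[(P2)] for $i\neq j$, $\hat X_i'\neq\hat X_j'$ almost everywhere.
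\end{enumerate}
To prove (P1), let $K_\pm(a)=\max_{\pm u\geq0}(X_i(u)-au)$. These are independent convex functions that agree at $a=\hat X_i'(0)$. They are strictly positive, because $X_i(u)/|u|$ is unbounded above on each side of $0$. The maximum $K_+(a)$ is attained only once, unless $a$ is one of the countably many points where $K_+$ is not differentiable. For fixed $a$, the law of $K_-(a)$ has no atoms. Indeed, $K_-(a)$ equals the maximum over $u\le-r$ for some rational $r>0$, and each such maximum is a normal variable plus an independent variable. Conditioning on $K_+$ shows that almost surely $K_-\neq K_+$ at all the exceptional points. Exchanging the two sides gives (P1).

For each $s$, the vector of processes $X_i(s+u)-X_i(s)+su$ has the same law as $X$. By (P1) and Fubini's theorem, almost every point thus lies in one of the countably many nondegenerate blocks of $X_j$. Let $j\geq1$ and $i\neq j$. Given $X_j$, the process $X_i$ is a nondegenerate Brownian motion plus a continuous function. A continuous Gaussian process whose increments have positive variance almost surely has at most one maximizer~\cite[Lemma~2.6]{kp}. So, for each slope $a$ of a block of $X_j$, the equation $\hat X_i'=a$ holds at no more than one point. This proves (P2).

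It follows that $\kappa(v)>0$. Also, the reflection $u\mapsto-u$ preserves the law of $X$ and reverses all signs, so
\begin{equation}
\label{eq:zero}
\E\gamma_j(0;X)=0.
\end{equation}

\step{Step 2: the local limit}
Fix a Lebesgue point $t\in(0,1)$ of $v$ at which $-\infty<f_0'(t)<0$. Almost every $t$ qualifies. Let
\[
D_j^n(u)=\delta^{-2}\int_t^{t+\delta u}(d_j-f_0(t)),\qquad z_j^n(u)=\delta^{-2}\int_t^{t+\delta u}e_j,
\]
with $e_j=0$ outside $[0,1]$. Then $\gamma_j(t+\delta u;y)=\gamma_j(u;D^n+z^n)$. The $D_j^n$ are concave and converge locally uniformly to $f_0'(t)u^2/2$. Consider the space of continuous functions that are $o(|u|)$ at infinity, with norm $\sup_u|z(u)|/(1+|u|)$. In this space $z^n$ converges in distribution to $z=(\sqrt{v_j(t)}\,W_j)_j$. This follows from the invariance principle under Lindeberg's condition on compact sets, and from Doob's inequality on dyadic ranges outside them. The limit $x_j(u)=f_0'(t)u^2/2+z_j(u)$ is a rescaling of $X$ with $v=v(t)$, and rescaling does not change $\gamma_j(0;\cdot)$.

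Suppose now that $z^n\to z$ deterministically in this norm, with $z^n$ piecewise linear, and that $x$ satisfies (P1) and (P2). Let $u_n\to0$, and let $x^n$ be the restriction of $D^n+z^n$ to an interval whose endpoints tend to $\pm\infty$. We claim that $\gamma_j(u_n;x^n)\to\gamma_j(0;x)$.

By concavity of $D^n$, the maximizers of $x_i^n(u)-au$ stay bounded when $a$ is bounded. If $a_n\to a$, all limit points of maximizers of $x_i^n(u)-a_nu$ therefore maximize $x_i(u)-au$. Hence the slopes of $\hat x_i^n$ converge wherever $\hat x_i$ is differentiable, and the slope at $u_n$ tends to $\hat x_i'(0)$. The endpoints of the block containing $u_n$ are maximizers on either side of $u_n$, so they converge to the two points in (P1). By (P2), the functions $s_i$ converge almost everywhere. Bounded convergence proves the claim.

For a cell $\alpha$ of sample $j$, let $t_\alpha$ be its right endpoint. Let $\gamma_\alpha$ be the value of $\gamma_j$ at $t_\alpha$, computed after setting $\epsilon_\alpha=0$ and restricting all samples to $|s-t_\alpha|\le\delta^{1/2}$. Let $\alpha_j(t)$ be the cell of sample $j$ that contains $t$. The claim and the extended continuous mapping theorem give
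\begin{equation}
\label{eq:local}
\gamma_{\alpha_j(t)}\to\gamma_j(0;X)\ \text{ in distribution},\qquad
\gamma_j(t_n;y+h)-\gamma_{\alpha_j(t)}\to0\ \text{ in probability}.
\end{equation}
Here $t_n=t+O(1/n)$, and $h$ is any random vector of step functions with $\|h\|_1=O_p(1/n)$ or $\|h\|_\infty=O(n^{-1/2})$. Such perturbations change $z^n$ by $o_p(1)$ in norm.

\step{Step 3: the martingale}
Order the cells of all samples by $t_\alpha$, breaking ties in any way. Let $\mathcal F_\alpha$ and $\mathcal F_{\alpha-}$ be generated by the errors up to $\alpha$ and before $\alpha$, respectively. Obtain $y^\alpha$ from $y$ by replacing $\epsilon_\alpha$ with an independent copy $\epsilon'_\alpha$. Then $S(y)-\E S(y)$ is the sum of the martingale differences
\[
\Delta_\alpha=\E[S(y)-S(y^\alpha)\mid\mathcal F_\alpha].
\]
By Lemma~\ref{lem:det}(iii), $M_j\{S(y)-S(y^\alpha)\}$ equals $\epsilon_\alpha-\epsilon_\alpha'$ times an average of values of $\gamma_j$ of the kind appearing in (\ref{eq:local}). Put $\bar\gamma_\alpha=\E[\gamma_\alpha\mid\mathcal F_{\alpha-}]$. By uniform integrability,
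\[
\E(M_j\Delta_\alpha-\epsilon_\alpha\bar\gamma_\alpha)^2\to0\qquad\text{for }\alpha=\alpha_j(t)\text{ and almost every }t.
\]
These expectations are uniformly bounded. Orthogonality of martingale differences and bounded convergence in $t$ now give
\[
n^{1/2}(S(y)-\E S(y))=n^{1/2}\sum_j\sum_{\alpha\text{ in sample }j}M_j^{-1}\epsilon_\alpha\bar\gamma_\alpha+o_p(1).
\]
The martingale on the right satisfies Lindeberg's condition. Its conditional variance is
\begin{equation}
\label{eq:qv}
\sum_j\int_0^1v_j(t)\bar\gamma_{\alpha_j(t)}^2\,\md t.
\end{equation}
We have $\E\bar\gamma_\alpha^2=\E\gamma_\alpha\widetilde\gamma_\alpha$, where $\widetilde\gamma_\alpha$ is computed after resampling all errors later than $\alpha$. The two rescaled noise processes converge jointly to copies of $z$ that agree for $u\le0$ and are independent for $u>0$. By Step~2, the mean of (\ref{eq:qv}) therefore tends to $\sigma^2$. For $s\neq t$ and large $n$, the variables $\bar\gamma_{\alpha_i(s)}$ and $\bar\gamma_{\alpha_j(t)}$ depend on disjoint sets of errors. So the variance of (\ref{eq:qv}) tends to zero. The martingale central limit theorem~\cite[Corollary~3.1]{hh} gives the asserted limit.

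\step{Step 4: small shifts}
By Lemma~\ref{lem:det}(iii) and (\ref{eq:local}),
\[
n^{1/2}\{S(y+n^{-1/2}h_n)-S(y)\}=\sum_j\int_0^1\gamma_{\alpha_j(t)}h_{nj}(t)\,\md t+o_p(1).
\]
Each integral tends to zero in $L_2$, by (\ref{eq:zero}), (\ref{eq:local}) and eventual independence at distinct points.

\step{Step 5: the variance is positive}
Suppose that $\rho(v)=0$. Obtain $X^A$ from $X$ by subtracting $A^2\min\{(u+1)_+,1\}$ from $X_1$. The Cameron--Martin density of this shift depends only on increments over $[-1,0]$. Hence $\E\gamma_1(0;X^A)=0$ for every $A$.

Put $a_0=c_1$, $a_1=1$, and $a_i=0$ for $i\geq2$. As $A\to\infty$, the majorant of $A^{-2}X_i^A(Au)$ converges almost surely to that of $-u^2/2-a_i1_{\{u>0\}}$. The latter has slope $-\max(u,\sqrt{2a_i})$ for $u>0$, and is strictly concave outside $[0,\sqrt{2a_i}]$. For $i=0,1$, the rescaled process stays below its majorant by a positive amount on compact subsets of $[0,\sqrt{2a_i})$. So its block containing $0$ tends to $[0,\sqrt{2a_i}]$. Comparing the limiting slopes, we find that $\gamma_1(0;X^A)$ tends to $-(J-1)$ if $k=1$ and to $-1-c_1(J-2)$ if $k=2$. This contradicts bounded convergence.
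\tqed

\subsection{Proof of Theorems~\ref{th:clt}, \ref{th:mean} and~\ref{th:sharp}}

\pf{Proof of Theorem~\ref{th:clt}}
Let $y$ be the derivative of the linear interpolation of $F_n^W$ at the points $r/n$. It satisfies (C) with $M_j=n$, and Lemma~\ref{lem:count} gives $\E N(y_i)\le Cn^{1/3}$ for $i=0,\ldots,J$. The uniform interpolation error is $\prec1/n$. By Lemma~\ref{lem:det}(ii) and (\ref{eq:holder}), $\E S(y)-\mu_n\prec n^{-2/3}$. In view of Lemma~\ref{lem:clt}, it remains to show that $S_n-S(y)=o_p(n^{-1/2})$.

Let $R_{nj}$ be the remainder in (B2). For $\xi\in\R^J$ put
\[
\Psi_n(\xi)=S\big((F_{nj}^W-n_j^{-1/2}\xi_jL_j+R_{nj})_j\big),
\]
so that $S_n=\Psi_n(\xi_n)$. Fix $\xi$, and let $h_{nj}$ consist of the cell averages of $-c_j^{-1/2}\xi_jL_j'$. The argument of $S$ is uniformly within $o_p(n^{-5/6})$ of a primitive of $y+n^{-1/2}h_n$. This Gaussian shift has bounded Cameron--Martin norm, so by contiguity its numbers of blocks are $O_p(n^{1/3})$. Lemmas~\ref{lem:det}(ii) and~\ref{lem:clt} give $\Psi_n(\xi)-S(y)=o_p(n^{-1/2})$. By Lemma~\ref{lem:det}(i), $n^{1/2}\Psi_n$ is Lipschitz with a deterministic constant free of $n$. The estimate is therefore uniform on bounded sets of $\xi$, and we may take $\xi=\xi_n$.
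\tqed

For Theorem~\ref{th:mean} we introduce a local version of the mean. Let $\mathcal K\subset(0,\infty)^{J+1}$ be a compact box containing the range of $p$. A \emph{profile} is a measurable function $q=(q_0,\ldots,q_J)$ on an interval containing $0$, with values in $\mathcal K$. It defines the processes
\[
X_j^q(u)=-\int_0^u\!\!\int_0^sq_0(r)\,\md r\,\md s+\int_0^u\sqrt{q_j}\,\md W_j,\qquad j=1,\ldots,J.
\]
Let $T=\log n$ and $I=[-T,T]$. Divide $I$ into $2^{l_*}$ equal cells, where $n\le2^{l_*}<2n$. For a profile on $I$, let $y^q$ be the derivative of the linear interpolation of $X^q$ on these cells, and put
\[
\Gamma(y)=\sum_{\{i,j\}\in\cP}\int_{-1/2}^{1/2}|\hat y_i-\hat y_j|,\qquad H(q)=\E\Gamma(y^q).
\]
By (\ref{eq:point}), $H$ is bounded. It is invariant under the reflection $q\mapsto q(-\,\cdot)$. After rescaling $I$ to $[0,1]$ and dividing $y^q$ by $T$, Lemma~\ref{lem:count} applies with $\nu=T^3$. It gives $\E N(y_i^q)\prec1$.

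\begin{lemma}
\label{lem:second}
Uniformly over profiles on $I$, the second derivative of $H$ satisfies
\[
D^2H(q)[w,w']\prec\|w\|_\infty\|w'\|_\infty.
\]
\end{lemma}

\pf{Proof}
Assume $\|w\|_\infty,\|w'\|_\infty\le1$. Give the space of vectors of step functions on the cells the $L_2(I)$ inner product. In this space $y^q$ has a Gaussian density $\varphi$. Its mean is linear in $q_0$. Its covariance $\Sigma$ multiplies the $j$th coordinate by the cell averages of $q_j$, so $\Sigma$ and $\Sigma^{-1}$ have bounded operator norms.

Let $\beta$ and $Q$ be the derivatives of the mean and covariance in the direction $w$. Then $\|\beta\|_\infty\le T$ and $\|Q\|\le1$. The derivative of $\varphi$ is $\cL\varphi$, where
\[
\cL=-\langle\beta,\nabla\rangle+\tfrac12\tr(Q\nabla^2).
\]
Using primes for the direction $w'$, we get $D^2H(q)[w,w']=\int\Gamma\,\cL\cL'\varphi$.

Let $P_l$ be the projection onto vectors that are constant on each of the $2^l$ dyadic subintervals of $I$, and let $P_{-1}=0$. Then $Q=\sum_{l=0}^{l_*}Q_l$, where $Q_l=P_lQP_l-P_{l-1}QP_{l-1}$. The operator $Q_l$ has rank at most $J2^l$, and it is the symmetric part of
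\[
U_l=(P_l-P_{l-1})Q(P_l+P_{l-1}).
\]
Accordingly $\cL=\sum_l\cL_l$, with $\cL_l=-1_{\{l=0\}}\langle\beta,\nabla\rangle+\frac12\tr(U_l\nabla^2)$. All these operators commute. By symmetry, it suffices to show that $\int\Gamma\,\cL'_{l'}\cL_l\varphi\prec1$ for $l\le l'$.

Put $Z=\Sigma^{-1}(y^q-\E y^q)$. Then $\cL_l\varphi=\zeta\varphi$, where
\[
\zeta=1_{\{l=0\}}\langle\beta,Z\rangle+\tfrac12\big\{\langle Z,Q_lZ\rangle-\tr(Q_l\Sigma^{-1})\big\},
\qquad
\nabla\zeta=\Sigma^{-1}\big(1_{\{l=0\}}\beta+Q_lZ\big).
\]
The centered quadratic form has variance at most $C2^l$, and the moments of a Gaussian polynomial of degree two are comparable. Hence $\zeta\prec2^{l/2}$. One integration by parts gives
\begin{equation}
\label{eq:parts}
\int\Gamma\,\cL'_{l'}(\zeta\varphi)=\E\langle\nabla\Gamma(y^q),h\rangle,
\qquad h=1_{\{l'=0\}}\zeta\beta'+\tfrac12U'_{l'}(\zeta Z-\nabla\zeta).
\end{equation}
Write $\|h\|_*=\max_j\sup_u|\int_{-T}^uh_j|$. By Lemma~\ref{lem:det}(ii),
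\[
|\langle\nabla\Gamma(y),h\rangle|\le C\|h\|_*\sum_{i=0}^JN(y_i)
\]
at all points of differentiability. For every $u$,
\[
\|(P_{l'}-P_{l'-1})1_{[-T,u]}\|_2\le C(T2^{-l'})^{1/2}.
\]
Both $Z$ and $\nabla\zeta$ are Gaussian, with covariance of bounded norm and mean of $L_2$-norm $\prec1$. Taking the maximum over the grid points $u$, we obtain $\|U'_{l'}Z\|_*+\|U'_{l'}\nabla\zeta\|_*\prec2^{-l'/2}$. Therefore $\|h\|_*\prec2^{(l-l')/2}\le1$. By (\ref{eq:holder}), the expression in (\ref{eq:parts}) is $\prec1$.
\tqed

\pf{Proof of Theorem~\ref{th:mean}}

\step{Step 1: localization}
This step is of the same kind as in~\cite{dl}. Let $q$ be a profile on an interval containing $I$. Let $\Gamma^*$ be defined like $\Gamma$, but from the majorants of the $X_i^q$ on that whole interval. We claim that
\begin{equation}
\label{eq:loc}
\E\Gamma^*-H(q|_I)\prec n^{-1/2}.
\end{equation}
Subtract from $X_i^q$ the tangent of its drift at $T/2$. The remaining drift is at most $-c(u-T/2)^2$. So the maximum is attained in $[T/4,3T/4]$ with probability at least $1-Ce^{-cT^3}$, and there $X_i^q$ touches its majorant. The same holds on the negative side. Between two such points the majorant coincides with that of the restriction to $I$. By (\ref{eq:point}) and the Cauchy--Schwarz inequality, the exceptional event is negligible. On $I$ the interpolation error is $\prec n^{-1/2}$, so Lemma~\ref{lem:det}(ii) and (\ref{eq:holder}) give (\ref{eq:loc}).

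Extend $p$ to an even function of period $2$, and let $p_t(u)=p(t+\delta u)$. The process $\delta^{-2}\{F_n^W(t+\delta u)-F_n^W(t)-f_0(t)\delta u\}$ has the law of $X^{p_t}$ on its domain. By (\ref{eq:point}), the integrand of $S(F_n^W)$ has mean at most $C\{n\min(t,1-t,\delta)\}^{-1/2}$ at $t$. Hence points within $2\delta T$ of the boundary contribute $\prec\delta^2$ to $\mu_n$. Averaging over intervals of length $\delta$ and using (\ref{eq:loc}), we obtain
\[
n^{1/3}\mu_n-\int_0^1H(p_t)\,\md t\prec\delta.
\]
For the constant profile $p(t)$ on $\R$, stationarity and scaling give $\E\Gamma^*=|f_0'(t)|^{1/3}\kappa(v(t))$. Thus $m-\int_0^1H(p(t))\,\md t\prec n^{-1/2}$. By reflection invariance it remains to prove
\begin{equation}
\label{eq:avg}
\int_0^2\{H(p_t)-H(p(t))\}\,\md t\prec\delta^{2\theta}.
\end{equation}

\step{Step 2: cancellation of the linear term}
Let $h=\delta T$, and let $\omega(t)$ be the oscillation of the extended $p$ on $(t-4h,t+4h)$. By (B3), $\int_0^2\omega^2\prec\delta^{2\theta}$.

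The function $H$ depends on $q$ through finitely many integrals against bounded functions. So $DH(p(t))[w]=\int_Ik_t(u)\cdot w(u)\,\md u$ for a bounded kernel $k_t$, which is even by reflection invariance. Lemma~\ref{lem:second} gives $\|k_t-k_s\|_1\prec|p(t)-p(s)|$. It also shows, by Taylor's formula, that the left side of (\ref{eq:avg}) equals
\[
\Lambda=\int_0^2\!\!\int_Ik_t(u)\cdot\{p(t+\delta u)-p(t)\}\,\md u\,\md t
\]
up to an error $\prec\int_0^2\omega^2$. The substitution $(t,u)\mapsto(t+\delta u,-u)$ and periodicity yield
\[
2\Lambda=\int_0^2\!\!\int_I\{k_t(u)-k_{t+\delta u}(u)\}\cdot\{p(t+\delta u)-p(t)\}\,\md u\,\md t.
\]
For any $s$ with $|s-t|<h$, the integrand is bounded in absolute value by
\[
\omega(s)\big\{|k_t(u)-k_s(u)|+|k_{t+\delta u}(u)-k_s(u)|\big\}.
\]
Average over these $s$, and in the second term take $t+\delta u$ as the new variable. This gives
\[
2|\Lambda|\le\frac1h\int_0^2\!\!\int_{|t-s|<2h}\omega(s)\|k_t-k_s\|_1\,\md t\,\md s\prec\int_0^2\omega^2,
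\]
which proves (\ref{eq:avg}). Since $2\theta/3>1/6$, (\ref{eq:main}) follows from Theorem~\ref{th:clt}.
\tqed

\pf{Proof of Theorem~\ref{th:sharp}}
Write $\mu_n(f)$ and $m(f)$ to show the dependence on $f=f_0$, and let $\cE_n(f)=n^{1/2}\mu_n(f)-n^{1/6}m(f)$. For bounded $f$ and $h$,
\begin{equation}
\label{eq:seconddiff}
|\mu_n(f+h)-2\mu_n(f)+\mu_n(f-h)|\le Cn^{1/2}\|h\|_1\|h\|_2.
\end{equation}
Indeed, the second difference is the difference between the expectations of $S(G+\int h)-S(G)$ under the drifts $f$ and $f-h$. This variable is bounded by $C\|h\|_1$, by Lemma~\ref{lem:det}(i), and the two laws are at total variation distance at most $Cn^{1/2}\|h\|_2$.

Fix a smooth function $\phi\not\equiv0$ supported in $(0,1)$. Let $b=\lceil Kn^{1/3}\rceil$ and
\[
h(t)=b^{-5/4}\sum_{r=0}^{b-1}\pm\,\phi(bt-r),
\]
with independent random signs. Let $f$ be smooth with $-3/2<f'<-1/2$ on $[0,1]$, and let $n$ be large. Applying (\ref{eq:seconddiff}) to one term at a time shows that the average of $\mu_n(f+h)$ over the signs is at least $\mu_n(f)-Cn^{1/2}b^{-3}$. On the other hand, $m(f)$ is a positive multiple of $\int|f'|^{1/3}$. By strong concavity of the cube root on $[1/2,3/2]$, the average of $m(f+h)$ is at most $m(f)-cb^{-1/2}$. For some choice of signs, therefore,
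\[
\cE_n(f+h)\geq\cE_n(f)+cK^{-1/2}-CK^{-3}.
\]
The constants do not depend on $f$. Fix $K$ so large that $3c_*:=cK^{-1/2}-CK^{-3}>0$. By Theorem~\ref{th:mean}, $\cE_n(f)\to0$, so $\cE_n(f+h)\geq2c_*$ for all large $n$.

Start from $f(t)=-t$ and repeat this step along a sequence $n^{(r)}$, with corresponding $b_r$ and $h_r$. We choose the sequence to grow so fast that $b_{r+1}\geq2b_r$, that $\sum_r\|h_r'\|_\infty<1/2$, and that step $r$ changes each earlier $\cE_{n^{(s)}}$ by at most $2^{-r}c_*$. This is possible because $\cE_n$ is continuous in the $C^1$ norm for fixed $n$. The limit $f_0$ satisfies $\cE_{n^{(r)}}(f_0)\geq c_*$ for all $r$. Moreover,
\[
|f_0'(t)-f_0'(s)|\le C\sum_rb_r^{-1/4}\min(1,b_r|t-s|)\le C|t-s|^{1/4}.
\]
Theorem~\ref{th:clt} applies to $f_0$, so (\ref{eq:main}) fails.
\tqed

\subsection{Proofs for Section~\ref{sec:models}}

Part (i) of Theorem~\ref{th:reg} is Lemma~\ref{lem:clt} with $M_j=n_j$. For part (ii) we use the theorem of Koml\'os, Major and Tusn\'ady~\cite{kmt} in the following form. The partial sums of $n$ independent copies of a bounded centered variable can be coupled with a Brownian motion of the same variance so that the maximal error exceeds $C\log n+x$ with probability at most $Ce^{-cx}$. In particular, the maximal error is $\prec1$.

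\pf{Proof of Theorem~\ref{th:reg}(ii)}

\step{Step 1: extracting a Gaussian component}
Consider one sample and omit $j$. For some $\pi\in(0,1/2]$, the error law dominates $\pi$ times a bounded centered law with variance $s^2>0$. To see this, restrict it to $[-K,0)$ and $(0,K]$ for large $K$, and weight the two parts suitably. We can thus write
\[
\epsilon_r=\iota_rb_r+\eta_r,
\]
where the $b_r$ are i.i.d.\ with that bounded law and independent of the i.i.d.\ pairs $(\iota_r,\eta_r)$. Here $\iota_r$ is Bernoulli$(\pi)$, and $\eta_r=0$ when $\iota_r=1$. The variable $\eta_r$ is centered, has variance $\var\epsilon_r-\pi s^2$, and has tails bounded by those of $\epsilon_r$. Let $V_r=\iota_1+\cdots+\iota_r$. By~\cite{kmt}, the sums $\sum_{i\le r}\iota_ib_i$ are within $\prec1$ of $sW(V_r)$, for a Brownian motion $W$ independent of $(\iota,\eta)$.

We remove the time change by a dyadic coupling. Extend the index set to the next power of two. For a dyadic set $B$ of indices, let $V_B=\sum_{r\in B}\iota_r$, and let $A_B$ be the increment of $W\circ V$ over $B$. If $B$ has halves $B'$ and $B''$, then
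\[
A_{B'}=\frac{V_{B'}}{V_B}A_B+\Big(\frac{V_{B'}V_{B''}}{V_B}\Big)^{1/2}Z_B,\qquad A_{B''}=A_B-A_{B'},
\]
while $A_B=V_B^{1/2}Z$ for the whole index set. The variables $Z$ and $Z_B$ are independent standard normals, independent of $(\iota,\eta)$. We use auxiliary normals where a coefficient vanishes, and read the two coefficients as $1/2$ and $0$ if $V_B=0$.

Define $A^*$ by the same recursion with each $V_B$ replaced by $\pi|B|$. This gives the increments of a Gaussian random walk with step variance $\pi$, independent of $(\iota,\eta)$. We have $V_B-\pi|B|\prec|B|^{1/2}$ and $A_B\prec|B|^{1/2}$. So the first coefficient differs from $1/2$ by $\prec|B|^{-1/2}$, and the second differs from $(\pi|B|)^{1/2}/2$ by $\prec1$. Thus $A_{B'}-A_{B'}^*$ and $A_{B''}-A_{B''}^*$ differ from $(A_B-A_B^*)/2$ by $\prec1$. Summing over the $O(\log n)$ levels shows that the partial sums of $A$ and $A^*$ are uniformly within $\prec1$.

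Complete this random walk to a Brownian motion, and interpolate it linearly on a common fine grid of $M=n\prod_jn_j$ cells. We conclude that $F_{nj}$ is uniformly within $\prec1/n$ of the primitive of
\[
y_j=d_j+g_j+\eta_j.
\]
Here $d_j$ and $\eta_j$ equal $f_0(r/n_j)$ and $\eta_{rj}$ on the $r$th cell of sample $j$. The function $g_j$ is independent of $\eta_j$ and has independent $N(0,\pi_js_j^2M/n_j)$ values on the fine cells.

Let $\eta_j^*$ denote a symmetric three-point variable with mass $1/2$ at zero and the same variance as $\eta_{1j}$. Define $y^\lambda$ like $y$, but with each value of $\eta_j$ drawn independently from its original law with probability $\lambda$, and from the law of $\eta_j^*$ otherwise. Lemma~\ref{lem:count} and Doob's inequality give
\begin{equation}
\label{eq:hybrid}
\E N(y_i^\lambda)\le Cn^{1/3},\qquad i=0,\ldots,J,\quad\lambda\in[0,1].
\end{equation}
By~\cite{kmt}, the primitive of $y^0$ can be coupled with $F_n^W$ with error $\prec1/n$. Lemma~\ref{lem:det}(ii) and (\ref{eq:holder}) now show that $\E S_n-\E S(y^1)$ and $\mu_n-\E S(y^0)$ are both $\prec n^{-2/3}$.

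\step{Step 2: replacing one error}
For a cell $\alpha$ of sample $j$, let $y^\circ$ be $y^\lambda$ with the value of $\eta_j$ on $\alpha$ set to zero. Let $\psi^\alpha(x)=n\E S(y^\circ+x1_\alpha)$. Here and below, perturbations are added to sample $j$ only. Then
\begin{equation}
\label{eq:lindeberg}
\frac{\md}{\md\lambda}\E S(y^\lambda)=\frac1n\sum_j\sum_{\alpha\text{ in sample }j}\E\big[\psi^\alpha(\eta_{1j})-\psi^\alpha(\eta_j^*)\big].
\end{equation}
Now let $l_*$ be defined by $2^{l_*}\le n_j^{2/3}<2^{l_*+1}$, and put $u=2^{l_*/2}$. We shall find polynomials $\Pi^\alpha$ of degree at most two such that
\begin{equation}
\label{eq:remainder}
\frac1{n_j}\sum_\alpha|\psi^\alpha(x)-\Pi^\alpha(x)|\le C\min\big(|x|^{11/4}u^{-7/4},\ x^2u^{-1}\big).
\end{equation}

Choose intervals $\alpha=B_0\subset\cdots\subset B_{l_*}\subset[0,1]$, where $B_l$ is a union of $2^l$ cells of sample $j$. Put $\chi_l=2^{-l}1_{B_l}$ and $\chi_{l_*+1}=0$, and let $\psi_l(x)=n\E S(y^\circ+x\chi_l)$. Thus $\psi_0=\psi^\alpha$, and $\psi_{l_*+1}$ is constant.

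Let $E_l$ be the event that sample $j$ or the pooled sample has a vertex within distance $2^{l+2}/n_j$ of $\alpha$. Set $a_l=\prob(y^\circ\in E_l)^{7/8}$ for $l<l_*$, and $a_{l_*}=1$. The value of $\eta_j$ on $\alpha$ is zero with probability at least $\pi_j$, so $\prob(y^\circ\in E_l)\le\pi_j^{-1}\prob(y^\lambda\in E_l)$. Each vertex is counted for at most $C2^l$ cells $\alpha$. By (\ref{eq:hybrid}) and Jensen's inequality,
\begin{equation}
\label{eq:al}
\frac1{n_j}\sum_\alpha a_l\le C2^{7(l-l_*)/8}.
\end{equation}

Let $K_l(y)=n\int\gamma_j(t;y)(\chi_l-\chi_{l+1})(t)\,\md t$, which is bounded. For $l<l_*$ it vanishes outside $E_l$, because $\gamma_j$ is constant between vertices and $\chi_l-\chi_{l+1}$ integrates to zero. By Lemma~\ref{lem:det}(iii) and the Cameron--Martin formula for $g_j$,
\[
\psi_l(x)-\psi_{l+1}(x)=x\int_0^1\E\big[K_l(y^\circ)\exp(xZ_r-\tfrac12x^2\var Z_r)\big]\,\md r.
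\]
Here $Z_r$ is the centered normal variable associated with the shift $r\chi_l+(1-r)\chi_{l+1}$, and $\var Z_r\le C2^{-l}$. Let $\Pi_l(x)$ be the polynomial obtained by replacing the exponential with $1+xZ_r$. H\"older's inequality with exponents $8/7$ and $8$ gives
\begin{align}
|\Pi_l(x)|&\le Ca_l\big(|x|+x^22^{-l/2}\big)&&\text{for all }x,\label{eq:poly}\\
|\psi_l(x)-\psi_{l+1}(x)-\Pi_l(x)|&\le Ca_l|x|^32^{-l}&&\text{if }x^2\le2^l.\label{eq:cubic}
\end{align}
We also need the bound
\begin{equation}
\label{eq:fine}
|\psi_0(x)-\psi_l(x)|\le Ca_l|x|\qquad\text{if }x^2\le2^l.
\end{equation}
If the concentric triple $3B_l$ is not contained in $[0,1]$, then $a_l=1$ and Lemma~\ref{lem:det}(i) suffices. Otherwise, let $w$ equal $|x|2^{-l}$ on the left third of $3B_l$, $-|x|2^{-l}$ on the right third, and zero elsewhere. The primitives of $y^\circ+x\chi_0$ and $y^\circ+x\chi_l$ lie below that of $y^\circ+x\chi_l+w$ and agree with it outside $3B_l$. This is true both in sample $j$ and in the pooled sample. So all three have the same majorants unless $y^\circ+x\chi_l+w\in E_l$. The shift $x\chi_l+w$ has bounded Cameron--Martin norm, so by H\"older's inequality this event has probability at most $Ca_l$. Together with Lemma~\ref{lem:det}(i), this proves (\ref{eq:fine}).

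Take $\Pi^\alpha=\psi_{l_*+1}+\sum_{l\le l_*}\Pi_l$. For $|x|\le u$, let $l$ be the least nonnegative integer with $x^2\le2^l$. Use (\ref{eq:cubic}) at the levels from $l$ upward, and (\ref{eq:poly}) and (\ref{eq:fine}) below $l$. After averaging with (\ref{eq:al}), the sums are geometric and are dominated by level $l$. The result is $C|x|^3u^{-7/4}$ if $l=0$, and $C|x|(x^2/u^2)^{7/8}$ otherwise. For $|x|>u$, Lemma~\ref{lem:det}(i), (\ref{eq:poly}) and (\ref{eq:al}) give the bound $C(|x|+x^2/u)\le Cx^2/u$. This proves (\ref{eq:remainder}).

\step{Step 3: conclusion}
The polynomials cancel in (\ref{eq:lindeberg}), because $\eta_{1j}$ and $\eta_j^*$ have the same first two moments. Since $u$ is of order $n^{1/3}$ and $\eta_j^*$ is bounded,
\[
n^{1/2}|\E S(y^1)-\E S(y^0)|\le C\sum_j\E\min\big(u^{-1/4}|\epsilon_{1j}|^{11/4},\ u^{1/2}\epsilon_{1j}^2\big)+o(1).
\]
Under (\ref{eq:tail}), $\E|\epsilon_{1j}|^{11/4}1_{\{|\epsilon_{1j}|\le u\}}=o(u^{1/4})$ and $\E\epsilon_{1j}^21_{\{|\epsilon_{1j}|>u\}}=o(u^{-1/2})$. So the right side tends to zero. The last assertion of (ii) follows from (i) and Theorem~\ref{th:mean}.
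\tqed

\pf{Proof of Theorem~\ref{th:reg}(iii)}
For a common error law $Q$ with variance $\tau^2$, put $\cE_n(Q)=n^{1/2}\E S_n-n^{1/6}m$. Here $m$ is a fixed positive multiple of $\tau^{2/3}$. Let $Q$ be bounded and symmetric with $1\le\tau^2<2$. By (ii) and Theorem~\ref{th:mean}, $\cE_n(Q)\to0$.

Put $x=Kn^{1/3}$. Define $Q_n$ by drawing $\pm x$, with a random sign, with probability $x^{-5/2}$, and drawing from $Q$ otherwise. The obvious coupling and Lemma~\ref{lem:det}(i) show that $\E S_n$ changes by at most $Cx^{-3/2}$. For large $n$ the variance increases by an amount between $x^{-1/2}/2$ and $x^{-1/2}$. Therefore
\[
\cE_n(Q_n)\le\cE_n(Q)+CK^{-3/2}-cK^{-1/2},
\]
with constants free of $Q$. Fix $K$ so that $3c_*:=cK^{-1/2}-CK^{-3/2}>0$. Then $\cE_n(Q_n)\le-2c_*$ for large $n$.

Start from the uniform law on $\{-1,1\}$ and repeat this step along a sequence $n^{(r)}$, with corresponding $x_r$. Let the sequence grow so fast that $x_{r+1}\geq2x_r$, that the variances stay below $2$, and that step $r$ changes each earlier $\cE_{n^{(s)}}$ by at most $2^{-r}c_*$. The limit law is symmetric and satisfies $\cE_{n^{(r)}}\le-c_*$ for all $r$. For $x\geq1$ its tail is at most $\sum_{x_r>x}x_r^{-5/2}\le Cx^{-5/2}$. By (i), (\ref{eq:main}) fails for this law.
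\tqed

\end{document}
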